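# Cube root asymptotics under strong mixing: the sharp mixing condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo and Otsu stated a cube root limit theorem for local M-estimators under geometric β-mixing, and left strong (α-) mixing open. Under a condition that limits clustering, we prove the limit theorem when $\alpha(m)=o(m^{-2})$, in every dimension. It can fail when $\beta(m)=O(m^{-2})$. For each bandwidth sequence we find the exact condition on the mixing rate, and we find the optimal convergence rates under slower polynomial mixing. Some condition on clustering is necessary even under geometric mixing. The main tool is a Rosenthal inequality for strongly mixing vectors whose mixing term does not depend on the dimension.

## 1. Setting and known results

Let $(z_t)_{t\in\mathbb Z}$ be strictly stationary with marginal law $P$. For σ-fields $\mathcal A,\mathcal B$, put
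$$\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,\,B\in\mathcal B}|\Pr(A\cap B)-\Pr(A)\Pr(B)|.$$
Let $\alpha(m)$ be this coefficient for $(z_t)_{t\le0}$ and $(z_t)_{t\ge m}$. Let $\beta(m)\ge\alpha(m)$ be the total variation distance between their joint law and the product of their laws.

Let $\theta_0$ be an interior point of $\Theta\subset\mathbb R^d$. Let $0<h_n\le1$, with $r_n=(nh_n)^{1/3}\to\infty$. Write $\mathbb P_nf=n^{-1}\sum_{t=1}^nf(z_t)$. As in Seo and Otsu [SO], we study estimators satisfying
$$\hat\theta_n\to_p\theta_0,\qquad \mathbb P_nf_{n,\hat\theta_n}\ge\sup_{\theta\in\Theta}\mathbb P_nf_{n,\theta}-o_p(r_n^{-2}).\tag{1}$$

**Cube root limits.** Kim and Pollard [KP] found the limit law of $r_n(\hat\theta_n-\theta_0)$ for independent data and $h_n=1$. Theorem 1 of [SO] allows $h_n\to0$ and geometric β-mixing. Their Section 2.2.2 leaves α-mixing open, and they expect a very different analysis under polynomial decay.

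Later general theorems treat independent data (Cattaneo, Jansson and Nagasawa [CJN]) and multiway clustered arrays (Chiang and Rafi [CR]). There are also time series results for particular estimators, such as [AH, ZW]. To my knowledge, [SO] is still the most general statement under serial dependence.

**Empirical processes.** The maximal inequalities of [DMR, DM] require β-mixing. That of [P] requires a coupling coefficient adapted to the function class. Under polynomial α-mixing alone, the bracketing theorems of [AP, BH, M, SS] need a mixing exponent that grows with the bracketing exponent, and hence here with $d$. Rio [Ri] proved a Donsker theorem under $\alpha(m)=O(m^{-a})$, $a>1$, for orthants in any dimension. A basic obstacle for general classes is that α-mixing admits no dimension-free coupling with independent variables [De].

## 2. New results

Put
$$\Delta_n(\theta,\varepsilon)=h_n\sup_{\vartheta\in\Theta,\ |\vartheta-\theta|\le\varepsilon}|f_{n,\vartheta}-f_{n,\theta}|,\qquad \phi_{n,s}=\frac{r_n^2}{n}\big(f_{n,\theta_0+s/r_n}-f_{n,\theta_0}\big).$$
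We use measurable majorants and outer probabilities where needed. Conditions on $\Delta=\Delta_n(\theta,\varepsilon)$ must hold for all large $n$, all $|\theta-\theta_0|\le\varepsilon_0$ and all $0<\varepsilon\le\varepsilon_0$, with fixed constants $C$ and $\varepsilon_0$.

**(A1)** There is a negative definite $V$ such that, whenever $\theta_n\to\theta_0$,
$$P(f_{n,\theta_n}-f_{n,\theta_0})=\tfrac12(\theta_n-\theta_0)'V(\theta_n-\theta_0)+o(|\theta_n-\theta_0|^2+r_n^{-2}).$$

**(A2)** $\Delta\le C$ and $P\Delta^2\le Ch_n\varepsilon$.

**(A3)** The limit
$$H(s,t)=\lim_{M\to\infty}\lim_{n\to\infty}n\sum_{|m|\le M}\operatorname{Cov}(\phi_{n,s}(z_0),\phi_{n,t}(z_m))$$
exists. The continuous Gaussian process $Z$ with mean $s'Vs/2$ and covariance $H$ almost surely has a unique maximizer.

**(A4)** There are $\kappa_m\ge0$ with $\sum\kappa_m<\infty$ such that, for all $m\ge1$ and all $|g|\le\Delta$,
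$$|\operatorname{Cov}(g(z_0),g(z_m))|\le\kappa_mh_n\varepsilon+C(h_n\varepsilon)^2.$$

Conditions (A1) and (A2) follow from Assumptions M(i) and M(iii) of [SO]; their M(ii) is not needed. Condition (A3) identifies the limit. Condition (A4) limits clustering, and it follows from (A2) for finitely dependent data.

We also refer to two optional conditions, typical of criteria built from indicators.

**(B1)** $P\Delta\le Ch_n\varepsilon$.

**(B2)** $E[\Delta(z_0)\Delta(z_m)]\le C(h_n\varepsilon)^2$ for all $m\ge1$.

Condition (B2) expresses the usual assumption that pairs of observations have bounded joint densities. For a mixing process satisfying (A2), it implies (B1), by letting $m\to\infty$. It also implies (A4), and it makes $H$ the same as for independent data.

**Theorem 1 (limit law).** Assume (1), (A1)–(A4), and one of the following:

(a) $\alpha(m)=o(m^{-2})$;

(b) (B1) holds, and
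$$r_n^2\,\alpha(\lfloor\eta n/r_n^2\rfloor)\to0\quad\text{for every }\eta>0.\tag{2}$$

Then $r_n(\hat\theta_n-\theta_0)\to_d\arg\max_sZ(s)$.

If $\alpha(m)=O(m^{-a})$, then (2) holds whenever $h_n=o(n^{(a-2)/(2a+2)})$. So every $a>0$ is allowed when the bandwidth is small enough.

**Theorem 2 (rates).** Assume (1), (A1) and (A2).

(a) Suppose (A4) holds and $\alpha(m)=O(m^{-a})$ with $a>0$. If $a\le1$, assume also (B1). Then
$$\hat\theta_n-\theta_0=O_p\big(r_n^{-1}+n^{-a/(2a+2)}\big).$$

(b) Without (A4), if $\alpha(m)$ decays geometrically, then $\hat\theta_n-\theta_0=O_p\big((\log n)^{1/3}/r_n\big)$.

(c) Without (A4), if $\alpha(m)=O(m^{-a})$ with $a>1$, then $\hat\theta_n-\theta_0=O_p\big((n^ah_n^{a+1})^{-1/(3a+1)}\big)$.

**Theorem 3 (sharpness).** The following hold already for a one-dimensional maximum score estimator.

(i) Fix $(h_n)$. Let $B(m)$ be positive and nonincreasing, and suppose (2) fails with $B$ in place of $\alpha$. Then there is a mixing process with $\beta(m)=O(B(m))$ that satisfies (1), (A1)–(A4), (B1) and (B2), but not the conclusion of Theorem 1.

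(ii) In Theorem 2, $O_p$ cannot be replaced by $o_p$, even if the mixing bounds are imposed on $\beta$. This holds for every $(h_n)$ in (a), and for $h_n=1$ in (b) and (c).

Thus (2) is the exact condition on the mixing rate. For $h_n=1$ it says $\alpha(m)=o(m^{-2})$.

Call a sequence $Y_1,\dots,Y_K$ **α-separated** if
$$\alpha\big(\sigma(Y_1,\dots,Y_k),\,\sigma(Y_{k+1},\dots,Y_K)\big)\le\alpha\quad\text{for every }k.$$

**Theorem 4 (dimension-free Rosenthal inequality).** Let $p\ge2$ be an even integer. Let $Y_1,\dots,Y_K$ be centered, α-separated random vectors in $\mathbb R^N$, and put
$$R=\sum_{i=1}^N\Big[\Big(\sum_kEY_{ki}^2\Big)^{p/2}+\sum_kE|Y_{ki}|^p\Big].$$
Then for all $x>0$,
$$\Pr\Big(\Big\|\sum_kY_k\Big\|_{\ell_p}>x\Big)\le C_p\big(x^{-p}R+K\alpha\big),$$
where $C_p$ depends only on $p$.

Up to the constant, this is the bound that coupling gives under β-mixing. It also extends Rio's theorem from orthants to all bounded classes with polynomial bracketing numbers.

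**Corollary 5.** Let $\mathcal F$ be uniformly bounded, with bracketing numbers $N_{[\,]}(u,\mathcal F,L_1(P))=O(u^{-v})$ as $u\to0$, for some $v<\infty$. If $\alpha(m)=O(m^{-a})$ for some $a>1$, then $\sqrt n(\mathbb P_n-P)$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight Gaussian process.

Section 8 compares Theorem 1 with the statement in [SO]. In the proofs, $C$ may change from line to line, and we often drop the index $n$.

## 3. Proof of Theorem 4

We use four standard facts. Covariances of complex variables are bilinear.

* **(F1)** [I, Da] If $\alpha(\sigma(X),\sigma(Y))\le\alpha$, then $|\operatorname{Cov}(X,Y)|$ is at most $C\alpha\|X\|_{L_\infty}\|Y\|_{L_\infty}$, and at most $C\alpha^{1/2}\|X\|_{L_4}\|Y\|_{L_4}$.
* **(F2)** [VR] If $\xi_1,\dots,\xi_K$ are complex and α-separated, with $|\xi_k|\le1$, then $|E\prod\xi_k-\prod E\xi_k|\le16K\alpha$.
* **(F3)** [Ro] For independent centered variables, $E|\sum X_k|^p\le C_p[(\sum EX_k^2)^{p/2}+\sum E|X_k|^p]$. For independent nonnegative variables, $E(\sum X_k)^p\le C_p[(\sum EX_k)^p+\sum EX_k^p]$.
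* **(F4)** [Br, Theorem 5.1] Pairing two independent α-separated sequences gives a $2\alpha$-separated sequence.

In this section $\|\cdot\|$ is the $\ell_p$ norm and constants depend only on $p$. A star denotes mutually independent copies, also independent of the original variables.

**Lemma 6.** Let $|\cdot|$ be a Euclidean seminorm on $\mathbb R^N$. For centered, α-separated $Y_1,\dots,Y_K$,
$$E\min\Big(\Big|\sum Y_k\Big|^2,1\Big)\le C\Big(\sum E|Y_k|^2+K\alpha\Big).$$

*Proof.* There is a Gaussian vector $\gamma$ with $e^{-|y|^2/2}=Ee^{i\langle\gamma,y\rangle}$ for all $y$. Applying (F2) for each value of $\gamma$ gives
$$E\big(1-e^{-|\sum Y_k|^2/2}\big)\le E\big(1-e^{-|\sum Y_k^*|^2/2}\big)+16K\alpha\le\tfrac12\sum E|Y_k|^2+16K\alpha.\qquad\square$$

**Lemma 7.** If $U_1,\dots,U_J$ are α-separated and $\|U_j\|\le T$, then
$$\Big|E\Big\|\sum U_j\Big\|^p-E\Big\|\sum U_j^*\Big\|^p\Big|\le CJ^{p+1}\alpha^{1/p}T^p.$$

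*Proof.* Let $A,B$ be random vectors of norm at most $1$ with $\alpha(\sigma(A),\sigma(B))\le\alpha$. Fix $1\le l<p$. With the convention $0^\zeta=0$, define
$$F(\zeta)=\sum_i\operatorname{Cov}(a_i,b_i),\qquad a_i=\operatorname{sgn}(A_i)^l|A_i|^{p\zeta},\quad b_i=\operatorname{sgn}(B_i)^{p-l}|B_i|^{p(1-\zeta)}.$$
The function $F$ is continuous on $0\le\Re\zeta\le1$ and analytic inside. By Hölder's inequality, $|F|\le2$ on this strip.

On the line $\Re\zeta=1/2$, the vectors $a$ and $b$ have Euclidean norm at most $1$. For independent random signs $\sigma_i$,
$$F(\zeta)=E_\sigma\operatorname{Cov}\Big(\sum\sigma_ia_i,\sum\sigma_ib_i\Big).$$
Both sums have fourth moment at most $3$ with respect to the signs. So (F1) and Hölder's inequality give $|F|\le C\alpha^{1/2}$ on this line.

Since $1/p\le l/p\le1-1/p$, the three lines theorem on the appropriate half of the strip gives
$$\Big|\sum_i\operatorname{Cov}(A_i^l,B_i^{p-l})\Big|=|F(l/p)|\le C\alpha^{1/p}.$$
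As $p$ is even, $\|A+B\|^p=\sum_l\binom pl\sum_iA_i^lB_i^{p-l}$. Hence replacing $B$ by an independent copy changes $E\|A+B\|^p$ by at most $C\alpha^{1/p}$.

Now replace $U_J,U_{J-1},\dots$ by their copies, one at a time. At step $j$, condition on the copies already introduced and take
$$A=\frac{U_1+\dots+U_{j-1}}{JT},\qquad B=\frac{U_j+U_{j+1}^*+\dots+U_J^*}{JT}.$$
Summing the errors proves the lemma. $\square$

Lemma 7 is useful only when $J$ is a small power of $1/\alpha$. We therefore apply it on a bounded number of scales. Induction over scales is a familiar device for scalar mixing sums; see [SY].

**The symmetric case.** Suppose $(Y_k)_k$ and $(-Y_k)_k$ have the same joint law. For an interval $I$, put
$$S_I=\sum_{k\in I}Y_k,\qquad \Phi(I)=E\min(\|S_I\|^p,1).$$
Let $R(I)$ be $R$ with $k$ restricted to $I$. It is superadditive in $I$. We show that
$$\Phi(\{1,\dots,K\})\le C(R+K\alpha).\tag{3}$$

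We may assume $K\alpha\le1$. Put $\nu=p(p+1)$ and $J=\lceil K^{1/\nu}\rceil$. Then $J^{p+1}\alpha^{1/p}\le2^{p+1}$. We claim that, whenever $I$ is divided into at most $J$ consecutive intervals $I_j$,
$$\Phi(I)\le C\Big(\sum_j\Phi(I_j)+R(I)+|I|\alpha\Big).\tag{4}$$
After $\nu$ rounds of subdivision we reach singletons, for which $\Phi(\{k\})\le R(\{k\})$. Since $\nu$ depends only on $p$, (4) implies (3).

To prove (4), let $\mu=\sum_j\Phi(I_j)$. We may assume $0<\mu<1$. Put $T=\mu^{1/p}$ and
$$U_j=S_{I_j}1\{\|S_{I_j}\|\le T\},\qquad X_j=\min(\|S_{I_j}\|,1)\,1\{\|S_{I_j}\|>T\}.$$
Both sequences are α-separated, and
$$\min(\|S_I\|,1)\le\Big\|\sum U_j\Big\|+\min\Big(\sum X_j,1\Big).$$

*The large parts.* We have $\sum EX_j^p\le\mu$ and $\sum EX_j\le T^{1-p}\mu=\mu^{1/p}$. So $E(\sum X_j^*)^p\le C\mu$ by (F3).

On $[0,\infty)$, the function $\min(x,1)^p$ is comparable to $(1-e^{-x})^p$. Expand this power and apply (F2) to each exponential. This gives
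$$E\min\Big(\sum X_j,1\Big)^p\le C(\mu+|I|\alpha).$$

*The small parts.* By symmetry the $U_j$ are centered. Also $\sum E\|U_j\|^p\le\mu$. Lemma 7 and (F3) give
$$E\Big\|\sum U_j\Big\|^p\le C(\mu+D),\qquad D=\sum_i\Big(\sum_jEU_{ji}^2\Big)^{p/2}.$$
By duality there is $w\ge0$, of norm one in the dual of $\ell_{p/2}$, such that
$$D^{2/p}=\sum_jE|U_j|_w^2,\qquad\text{where }|y|_w^2=\sum_iw_iy_i^2\le\|y\|^2.$$
Now $|U_j|_w^2\le\min(|S_{I_j}|_w^2,1)$. Lemma 6, applied within each $I_j$, yields
$$D^{2/p}\le C\Big(\sum_{k\in I}E|Y_k|_w^2+|I|\alpha\Big)\le C\big(R(I)^{2/p}+|I|\alpha\big).$$
Since $|I|\alpha\le1$, we get $D\le C(R(I)+|I|\alpha)$. This proves (4).

**The general case.** Let $S=\sum Y_k$, and let $(Y_k')$ be an independent copy of the whole sequence. By (F4), we may apply (3) to $(Y_k-Y_k')$. Fubini's theorem then gives a point $s$ with
$$\Pr(\|S-s\|>1)\le C(R+K\alpha).$$
Take a linear functional $\lambda$ of norm one with $\lambda(s)=\|s\|$. By (F3),
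$$\sum E\lambda(Y_k)^2\le E\Big\|\sum Y_k^*\Big\|^2\le CR^{2/p}.$$
So Lemma 6 gives $\Pr(|\lambda(S)|>1)\le C(R^{2/p}+K\alpha)$.

If $R+K\alpha$ is below a small constant, both probabilities are less than $1/2$, which forces $\|s\|\le2$. Then $\Pr(\|S\|>3)\le C(R+K\alpha)$. Otherwise this inequality is trivial. Rescaling completes the proof. $\square$

## 4. A maximal inequality

Write $S_j(g)=\sum_{t=1}^j(g(z_t)-Pg)$. For $1\le q\le n$, define
$$\|g\|_{n,q}=\sup_{|\tilde g|\le|g|}\ \max_{j\le q}\Big(\frac nqES_j(\tilde g)^2\Big)^{1/2}+qP|g|.$$
This is monotone in $|g|$. It satisfies the triangle inequality, because a function dominated by $|g_1|+|g_2|$ splits into two parts dominated by $|g_1|$ and $|g_2|$. Expanding the variance gives
$$\|g\|_{n,q}^2\le4n\sum_{m=0}^{q-1}\sup_{|\tilde g|\le|g|}|\operatorname{Cov}(\tilde g(z_0),\tilde g(z_m))|+2q^2(P|g|)^2.\tag{5}$$

For $g\ge0$, put $W_j(g)=\sum_{t=1}^j(g(z_t)+Pg)$. Suppose $j\le q$ and $\|g\|_{n,q}\le u$. Then $W=W_j(g)\le S_j(g)+2u$, so $W\le2S_j(g)$ on the event $W>4u$. Hence
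$$\frac nqE[W^2;W>4u]\le4u^2,\qquad \frac nqE[W;W>4u]\le u.\tag{6}$$

**Proposition 8.** Let $0<\epsilon\le1/2$, and let $\mathcal G$ be a class with integrable envelope $G$. Suppose $\|g\|_{n,q}\le\epsilon$ for all $g\in\mathcal G$, and
$$N_{[\,]}(u,\mathcal G,\|\cdot\|_{n,q})\le u^{-v}\qquad(0<u\le\epsilon).$$
Put $\Lambda=(n/q)E[W_q(G);W_q(G)>4\epsilon]$. Then for all $x>0$,
$$\Pr\Big(\sup_{g\in\mathcal G}|S_n(g)|>x\Big)\le C_v\Big(\frac{\sqrt\epsilon+\Lambda}{x}+\frac nq\alpha(q)\Big).$$

*Proof.* We use Ossiander's chaining with truncation [O]. We then apply Theorem 4 once, to all the links together.

Cut $\{1,\dots,n\}$ into blocks of length $q$, the last possibly shorter. It suffices to treat the odd and the even blocks separately. Either family $I_1,\dots,I_K$ has $K\le n/q$ and is $\alpha(q)$-separated. Put $X_k(g)=\sum_{t\in I_k}(g(z_t)-Pg)$.

Let $\epsilon_j=\epsilon^{2^j}$. Taking common refinements gives nested partitions $\mathcal P_j$ of $\mathcal G$, $j\ge1$, such that each cell of $\mathcal P_j$ lies in a chosen $\epsilon_j$-bracket and
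$$|\mathcal P_j|\le\prod_{i=1}^j\epsilon_i^{-v}\le\epsilon_{j-1}^{-4v}.$$
Let $\pi_jg$ be a fixed member of the cell containing $g$, and let $\omega_jg$ be the width of that cell's bracket. Put $\pi_0g=0$ and $\omega_0g=G$. Define
$$D_{kj}=\sum_{t\in I_k}(\omega_jg(z_t)+P\omega_jg),\qquad \tau_k=\inf\{j\ge0:D_{kj}>4\epsilon_j\}.$$
For $j\ge1$, put
$$U_{kj}=X_k(\pi_jg-\pi_{j-1}g)1\{\tau_k\ge j\},\qquad \tilde D_{kj}=\min(D_{kj},8\epsilon_{j-1})1\{\tau_k=j\}.$$
These variables depend on $g$ only through its cell in $\mathcal P_j$. By the definitions and (6),
$$|U_{kj}|\le4\epsilon_{j-1},\quad\sum_kEU_{kj}^2\le\epsilon_{j-1}^2,\quad\sum_kE\tilde D_{kj}^2\le4\epsilon_j^2,\quad\sum_kE\tilde D_{kj}\le\epsilon_j.\tag{7}$$

Choose $J$ with $8K\epsilon_J\le\epsilon$. Telescoping gives
$$X_k(g)=\sum_{j=1}^JU_{kj}+\sum_{j=0}^JX_k(g-\pi_jg)1\{\tau_k=j\}+X_k(g-\pi_Jg)1\{\tau_k>J\}.$$
In the second sum, term $j\ge1$ is bounded in absolute value by $\tilde D_{kj}$, and term $0$ by $D_{k0}1\{D_{k0}>4\epsilon\}$. The last term is bounded by $4\epsilon_J$.

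Since $EX_k(g)=0$, we may center every term. Write a bar for centering, and put $T=\sum_kD_{k0}1\{D_{k0}>4\epsilon\}$, so that $ET\le\Lambda$. Then
$$\Big|\sum_kX_k(g)\Big|\le\sum_{j=1}^J\Big(\Big|\sum_k\overline{U}_{kj}\Big|+\Big|\sum_k\overline{\tilde D}_{kj}\Big|+2\epsilon_j\Big)+T+\Lambda+\epsilon.$$

Let $Y_k$ be the vector with coordinates $\epsilon_{j-1}^{-1/2}\overline U_{kj}$ and $\epsilon_{j-1}^{-1/2}\overline{\tilde D}_{kj}$, for all $j\le J$ and all cells of $\mathcal P_j$. Then
$$\sup_g\Big|\sum_kX_k(g)\Big|\le C\sqrt\epsilon\,\Big(1+\Big\|\sum_kY_k\Big\|_{\ell_p}\Big)+T+\Lambda.$$
Take an even $p\ge8v+2$. By (7), each coordinate at level $j$ contributes at most $C_p\epsilon_{j-1}^{p/2}$ to the quantity $R$ of Theorem 4. Thus
$$R\le C_p\sum_j\epsilon_{j-1}^{p/2-4v}\le C_v.$$
Theorem 4 and Markov's inequality for $T$ give the claim when $x$ exceeds a large multiple of $\sqrt\epsilon+\Lambda$. For smaller $x$ the claim is trivial. $\square$

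We will use the elementary bound
$$\sum_{m\ge0}\min(u,(m+1)^{-a})\le C_au^{1-1/a}\qquad(a>1).\tag{8}$$

**Proof of Corollary 5.** Take $q=\lfloor n^b\rfloor$ with $1/(1+a)<b<1/2$, so that $n\alpha(q)/q\to0$. For uniformly bounded $g$, (5), (F1) and (8) give
$$\|g/\sqrt n\|_{n,q}^2\le C(P|g|)^{1-1/a}.$$
The brackets for $\mathcal F$ may be taken uniformly bounded. So, for small $\rho$, Proposition 8 applies to the class
$$\{(f-f')/\sqrt n:\ f,f'\in\mathcal F,\ P|f-f'|\le\rho\}$$
with $\epsilon=C\rho^{(1-1/a)/2}$ and a bracketing exponent independent of $n$ and $\rho$.

Since $W_q(G)\le Cq/\sqrt n\to0$, we have $\Lambda=0$ for large $n$. This proves asymptotic equicontinuity on the totally bounded space $(\mathcal F,L_1(P))$. Finite-dimensional convergence follows from the central limit theorem for bounded stationary sequences with $\sum\alpha(m)<\infty$ [I]. $\square$

## 5. Proof of Theorem 2

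The next lemma adapts the shell argument of [KP]. We put all the shells into one class, so that the mixing term is paid only once.

**Lemma 9.** Assume (1) and (A1). Let $q_n\le n$ satisfy $n\alpha(q_n)/q_n\to0$, and let $\delta_n\ge1/r_n$. Suppose that, for some $c\in(0,1]$,
$$\|\Delta_n(\theta,u\delta_n)\|_{n,q_n}\le Cnh_n\delta_n^2(u^c+u)$$
whenever $|\theta-\theta_0|\le\varepsilon_0$ and $0<u\delta_n\le\varepsilon_0$. Then $\hat\theta_n-\theta_0=O_p(\delta_n)$.

*Proof.* By (A1), there are $c_1>0$ and $0<\varepsilon_1\le\varepsilon_0$ such that, for large $n$,
$$P(f_\theta-f_{\theta_0})\le-c_1|\theta-\theta_0|^2\quad\text{when }1/r\le|\theta-\theta_0|\le\varepsilon_1.$$
Fix $l_0\ge1$. For each $l\ge l_0$ with $2^l\delta\le\varepsilon_1$, define
$$\Theta_l=\{\theta\in\Theta:2^{l-1}\delta\le|\theta-\theta_0|<2^l\delta\},\qquad \psi_\theta=\frac{f_\theta-f_{\theta_0}}{n4^l\delta^2}\quad(\theta\in\Theta_l).$$
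Let $\mathcal G$ consist of all these $\psi_\theta$. Shell $l$ has an envelope $G_l$ with $\|G_l\|_{n,q}\le C2^{-l}$. So $G=\sum_lG_l$ has norm at most $\epsilon=C2^{-l_0}$, and (6) gives $\Lambda\le\epsilon$.

For $w\le1$, cover $\Theta_l$ by $(C/w)^d$ balls of radius $w2^l\delta$ centered in $\Theta_l$. These give brackets of size at most $Cw^c$. All shells with $l>l_1$ fit into a single bracket of size $C2^{-l_1}$. Hence, for $u\le1/2$,
$$N_{[\,]}(u,\mathcal G,\|\cdot\|_{n,q})\le1+Cu^{-d/c}\log(C/u)\le u^{-v},$$
with $v$ independent of $n$ and $l_0$.

If $\hat\theta$ lies in one of the shells, then $nP\psi_{\hat\theta}\le-c_1/4$, while (1) gives $n\mathbb P_n\psi_{\hat\theta}\ge-o_p(1)$. Therefore $S_n(\psi_{\hat\theta})\ge c_1/4-o_p(1)$. For large $l_0$, consistency and Proposition 8 now give
$$\limsup_n\Pr(|\hat\theta-\theta_0|\ge2^{l_0-1}\delta)\le C2^{-l_0/2}.\qquad\square$$

**Part (a).** Suppose $q\le\sqrt n$ or (B1) holds. Then (5), (A2) and (A4) give
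$$\|\Delta_n(\theta,\varepsilon)\|_{n,q}^2\le C\big(nh\varepsilon+nq(h\varepsilon)^2\big).\tag{9}$$
If also $n\alpha(q)/q\to0$, Lemma 9 with $c=1/2$ yields
$$\hat\theta-\theta_0=O_p\big(r^{-1}+\sqrt{q/n}\big).\tag{10}$$
Take $q=\lceil M_nn^{1/(1+a)}\rceil$, where $M_n\to\infty$ slowly. This gives the claimed rate up to a factor $\sqrt{M_n}$. Since $M_n$ may diverge arbitrarily slowly, the factor can be removed.

**Part (b).** Take $q=\lceil C'\log n\rceil$ with $C'$ large. By (5) and (A2), $\|\Delta\|_{n,q}^2\le Cnqh\varepsilon$. Apply Lemma 9 with $\delta=(\log n)^{1/3}/r$ and $c=1/2$.

**Part (c).** Take $q=\lfloor\sqrt n\rfloor$. By (5), (A2), (F1) and (8), $\|\Delta\|_{n,q}^2\le Cn(h\varepsilon)^{1-1/a}$. The claimed rate $\delta$ is at least $1/r$ and solves $n(h\delta)^{1-1/a}=(nh\delta^2)^2$. Apply Lemma 9 with $c=(1-1/a)/2$. $\square$

## 6. Proof of Theorem 1

Put $\lambda_n=n^{1/3}$ in case (a), and $\lambda_n=n/r_n^2$ in case (b). In both cases $n^{1/3}\le\lambda_n\le n/r_n^2$, and
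$$(n/\lambda_n)\,\alpha(\lfloor\eta\lambda_n\rfloor)\to0\quad\text{for every }\eta>0.$$
Letting $\eta$ decrease slowly, choose $q\to\infty$ with $q=o(\lambda_n)$ and $n\alpha(q)/q\to0$. By (10), $r(\hat\theta-\theta_0)$ is tight.

Fix $A\ge1$. For $|t|\le A$ and $0<u\le A$, put $D_{t,u}=r^{-1}\Delta_n(\theta_0+t/r,u/r)$. Since $r^2/n=h/r$, we have $|\phi_s-\phi_t|\le D_{t,u}$ whenever $|s-t|\le u$. By (9),
$$\|D_{t,u}\|_{n,q}^2\le Cu.\tag{11}$$
By (A2) and (A4), the envelope $G=D_{0,A}$ satisfies
$$G\le C/r,\qquad PG^2\le C/n,\qquad \sup_{|g|\le G}n|\operatorname{Cov}(g(z_0),g(z_m))|\le C(\kappa_m+r^2/n)\quad(m\ge1).\tag{12}$$
In case (b) we also have $PG\le Cr/n$.

**Step 1: a Lindeberg condition.** We show that, for every $\ell=o(\lambda_n)$ and $\eta>0$,
$$\frac n\ell E[W_\ell(G)^2;W_\ell(G)>\eta]\to0.\tag{13}$$
Put $G'=G1\{G>\eta/(4\ell)\}$ and $W'=\sum_{t\le\ell}G'(z_t)$. In both cases $\ell PG\to0$. So for large $n$, the event $W_\ell(G)>\eta$ implies $W'>\eta/2$ and $W_\ell(G)\le2W'$.

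Next, $n\ell(PG')^2\to0$. In case (a), $PG'\le4\ell PG^2/\eta$, so this quantity is $O(\ell^3/n)$. In case (b) it is $O(\ell r^2/n)$.

Fix $M$. In the expansion of $W'^2$, the pairs with $|s-t|\le M$ contribute at most $(2M+1)(C/r)W'$. For large $n$, this is at most $W'^2/2$ on the event $W'>\eta/2$. Therefore the left side of (13) is at most
$$\frac{8n}{\ell}\sum_{s,t\le\ell,\ |s-t|>M}E[G'(z_s)G'(z_t)]\le C\Big(\sum_{m>M}\kappa_m+\frac{\ell r^2}{n}+n\ell(PG')^2\Big).$$
Letting $n\to\infty$ and then $M\to\infty$ proves (13).

**Step 2: equicontinuity.** For small $\rho$, apply Proposition 8 to
$$\{\phi_s-\phi_t:\ |s|,|t|\le A,\ |s-t|\le\rho\},$$
with envelope $2G$. By (11), we may take $\epsilon=C\sqrt\rho$, and the bracketing numbers are at most $Cu^{-4d}$. By (13), $\Lambda\to0$. So for every $x>0$,
$$\limsup_n\Pr\Big(\sup_{|s|,|t|\le A,\ |s-t|\le\rho}|S_n(\phi_s-\phi_t)|>x\Big)\le C\rho^{1/4}/x.$$

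**Step 3: finite-dimensional convergence.** Let $\phi=\sum_ic_i\phi_{s_i}$ be a finite combination with $|s_i|\le A$. Put $\ell=\lfloor\sqrt{q\lambda_n}\rfloor$, so that $q=o(\ell)$ and $\ell=o(\lambda_n)$.

Divide the sample into $k=\lfloor n/(\ell+q)\rfloor$ long blocks of length $\ell$, alternating with short blocks of length $q$, and a remainder. By (12), $ES_j(\phi)^2\le Cj/n$ for $j\le2\ell$. So the remainder is negligible.

Since $k\alpha(q)\to0$, (F2) lets us treat the short blocks as independent when computing the limiting characteristic function of their sum. The same holds for the long blocks. The short blocks have total variance at most $Ckq/n\to0$, so they are negligible.

The long blocks satisfy Lindeberg's condition by (13). Their total variance is
$$\frac{k\ell}{n}\sum_{|m|<\ell}\Big(1-\frac{|m|}\ell\Big)\,n\operatorname{Cov}(\phi(z_0),\phi(z_m)).$$
By (12), the terms with $|m|>M$ contribute at most $C\sum_{m>M}\kappa_m+o(1)$. By (A3), the variance therefore tends to $\sum_{i,j}c_ic_jH(s_i,s_j)$. So $S_n(\phi)$ is asymptotically normal with this variance.

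**Conclusion.** By (A1), $nP\phi_s\to s'Vs/2$ uniformly on compact sets. Thus the process $r^2\mathbb P_n(f_{\theta_0+s/r}-f_{\theta_0})$ converges weakly to $Z$ in the uniform norm on each compact set. Its approximate maximizers $r(\hat\theta-\theta_0)$ are tight, and $Z$ has a unique maximizer. The argmax theorem [VW, Theorem 3.2.2] completes the proof. $\square$

## 7. Proof of Theorem 3

Let $z=(x,y,w)$. Under $P$, let $x$ be uniform on $[-1,1]$, let $y\in\{-1,1\}$ satisfy $E(y\mid x)=-x$, and let $w$ be independent and uniform on $[0,1]$. Take $\Theta=[-1,1]$, $\theta_0=0$, and
$$f_{n,\theta}(z)=h_n^{-1}1\{w\le h_n\}\,y\,1\{x\le\theta\}.$$
Let $\hat\theta_n$ maximize $\mathbb P_nf_{n,\theta}$. We have $P(f_{n,\theta}-f_{n,0})=-\theta^2/4$ and $\Delta\le1\{w\le h_n,\ |x-\theta|\le\varepsilon\}$. So (A1), (A2) and (B1) hold.

Our processes will be mixing, with $(w_t)$ i.i.d. and independent of $(x_t,y_t)$. For $\sigma=\pm1$, the ergodic theorem and Chebyshev's inequality give
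$$(nh_n)^{-1}\sum_{t\le n}1\{w_t\le h_n,\ y_t=\sigma,\ x_t\le\theta\}\to_pP(y=\sigma,\ x\le\theta).$$
Monotonicity makes this convergence uniform in $\theta$, so (1) holds.

If the densities of $(x_0,x_m)$ are bounded uniformly in $m\ge1$, then (B2) and (A4) hold. So does (A3), with $Z(s)=\mathbb B(s)/\sqrt2-s^2/4$ for a two-sided Brownian motion $\mathbb B$.

**Proposition 10.** There are absolute constants $C_0\ge1$ and $c_0>0$ with the following property. Suppose that, for $n$ in an infinite set, we are given $\delta_n\to0$ and integers $L_n$ with
$$\delta_n\ge1/r_n,\qquad 4C_0n\delta_n^3\le L_n\le n\delta_n^2.$$
Put $b_n=C_0n\delta_n^4/L_n$, and suppose $b_n=O(B(L_n))$ for a positive nonincreasing $B$. Then there is a stationary mixing process with marginal $P$ such that
$$\beta(m)=O(B(m)),\qquad \limsup_n\Pr(|\hat\theta_n|>\delta_n)\ge c_0.$$
If $b_n=O(\delta_n^2)$, the densities of $(x_0,x_m)$ are uniformly bounded.

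*Proof.* The hypotheses give $L_n/n\le\delta_n^2\le b_n\le\delta_n/4$. Pass to a subsequence $n_k$, and index $\delta,L,b$ by $k$, so that
$$\delta_1\le\tfrac14,\qquad\delta_{k+1}\le\delta_k/2,\qquad b_{k+1}\le b_k/2,\qquad n_kb_{k+1}\to0.$$
Then $\sum_kb_k\le1/8$.

*Construction.* Independently for each $s\in\mathbb Z$ and $k\ge1$, start an *episode of type $k$* at time $s$ with probability $b_k/L_k$. It covers the times $s,\dots,s+L_k-1$ and carries an independent fair sign.

Almost surely, each time is covered by finitely many episodes. Assign it to the covering episode of highest type, breaking ties by the latest start. An uncovered time has type $0$. Let $\pi_k$ be the probability that a given time has type $k$. Then $\pi_0\ge7/8$, and for $k\ge1$,
$$b_k/2\le\tfrac78(1-e^{-b_k})\le\pi_k\le b_k.$$

Given the episodes, draw the pairs $(x_t,y_t)$ independently. At a time of type $k\ge1$, let $x_t$ be uniform on $(\delta_k,2\delta_k]$ and let $y_t$ be the sign of its episode. Write $P_k$ for the law of this pair, averaged over the sign. At a time of type $0$, use the law
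$$P_0=\pi_0^{-1}\Big(P_{x,y}-\sum_{k\ge1}\pi_kP_k\Big).$$
This is a probability measure. Indeed, the $P_k$ have disjoint supports within $\{0<x\le1/2\}$. There the density of $P_{x,y}$ is at least $1/8$, while that of $\pi_kP_k$ is at most $b_k/(2\delta_k)\le1/8$. The resulting process is stationary with marginal $P$.

*Mixing.* Construct $(z_t)_{t\ge m}$ again, ignoring the episodes that start at times $s\le0$. This version is independent of the past. It agrees with the original unless one of those episodes covers time $m$. So
$$\beta(m)\le2\sum_{k:L_k>m}b_k.$$
The right side tends to zero. It is $O(B(m))$, because the $b_k$ decrease geometrically and $B$ is nonincreasing.

*Pair densities.* Let $\varphi_k$ be the density of $x$ under $P_k$, and put $b_0=1$. Times $0$ and $m$ have types $j\ne k$ with probability at most $b_jb_k$. Both have type $k$ with probability at most $b_k$. Since $\sum_{k\ge0}b_k\varphi_k\le5/4$, the density of $(x_0,x_m)$ is at most $2+\sup_{k\ge1}b_k/\delta_k^2$.

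*Displacement of the estimator.* Take $n=n_k$, and drop the index from $\delta,L,b,h$. Put $M(\theta)=nh\,\mathbb P_n(f_{n,\theta}-f_{n,0})$ for $|\theta|\le2\delta$. Times of type $1\le j<k$ contribute nothing to $M$. With probability at least $1-2n_kb_{k+1}$, the sample contains no time of type greater than $k$.

Let $M^0$ be the contribution of the times of type $0$. Given the types, it is a sum of at most $n$ i.i.d. terms. Each has mean $-h\theta^2/(4\pi_0)$, and their envelope has second moment at most $3h\delta$. For a VC class with envelope $F$, the expected supremum of such centered sums is at most $C\sqrt{nEF^2}$ [VW, Theorem 2.14.1]. Since $nh\delta^3\ge1$, this gives
$$E\sup_{|\theta|\le2\delta}|M^0(\theta)|\le2nh\delta^2+C\sqrt{nh\delta}\le C_1nh\delta^2,\tag{14}$$
where $C_1$ is absolute.

Times of type $k$ contribute nothing when $|\theta|\le\delta$. At $\theta=2\delta$ they contribute $X=\sum_e\sigma_eN_e$. Here $e$ runs over the episodes of type $k$, $\sigma_e$ is the sign, and $N_e$ counts the sample times assigned to $e$ with $w_t\le h$.

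Let $T=\sum_eN_e$. Then $ET\ge nhb/2$. The events that two times are covered by episodes of type $k$ are independent when the times are at least $L$ apart. Since $L\le nb$ and $nhb\ge1$,
$$ET^2\le nhb+2nLh^2b+(nhb)^2\le4(nhb)^2.$$
The Paley–Zygmund inequality gives $\Pr(T\ge nhb/4)\ge1/64$.

The number of episodes of type $k$ that meet the sample has mean at most $2nb/L$. So it exceeds $256nb/L$ with probability at most $1/128$. By Cauchy–Schwarz, with probability at least $1/128$,
$$\sum_eN_e^2\ge h^2nbL/4096=C_0(nh\delta^2/64)^2.$$
The signs are independent of the $N_e$. By Paley–Zygmund and symmetry, a Rademacher sum is at least half its standard deviation with probability at least $3/32$. Hence
$$\Pr\big(X\ge\sqrt{C_0}\,nh\delta^2/128\big)\ge3/4096.$$

Choose $C_0$ so large that $256C_1/\sqrt{C_0}\le1/4096$, and put $c_0=1/4096$. By (14) and Markov's inequality, $X>2\sup|M^0|$ with probability at least $2c_0$. On this event, if no higher type occurs, $M(2\delta)>\sup_{|\theta|\le\delta}M(\theta)$. Thus $|\hat\theta_n|>\delta$ with probability at least $2c_0-o(1)$. $\square$

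**Proof of (i).** There is $\eta\in(0,1]$ such that $r_n^2B(\lfloor\eta n/r_n^2\rfloor)$ is bounded away from zero along an infinite set. Choose $t\ge1$ with $\Pr(|\arg\max Z|\ge t)<c_0$.

Apply Proposition 10 with $\delta_n=t/r_n$ and $L_n=\lfloor\eta n/r_n^2\rfloor$. Here $b_n\asymp r_n^{-2}$, which is both $O(B(L_n))$ and $O(\delta_n^2)$. So all the stated conditions hold, but $\limsup_n\Pr(|r_n\hat\theta_n|\ge t)\ge c_0$. By the portmanteau theorem, $r_n\hat\theta_n$ does not converge in law to $\arg\max Z$.

**Proof of (ii).** Consider Theorem 2(a). If $n^{-a/(2a+2)}<1/r_n$ eventually, independent data attain the rate, by Theorem 1. Otherwise take $\delta_n=n^{-a/(2a+2)}$ and $L_n=\lfloor n\delta_n^2\rfloor$, along the set where $\delta_n\ge1/r_n$. Then $b_n\asymp\delta_n^2\asymp L_n^{-a}$, and Proposition 10 applies with bounded pair densities.

For Theorem 2(b) and (c), let $h_n=1$, let $\delta_n$ be the stated rate, and put $L_n=\lceil4C_0n\delta_n^3\rceil$. Then $b_n\le\delta_n$.

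* In (b), $L_n\le5C_0\log n$ for large $n$, so $b_n\le n^{-1/4}\le e^{-L_n/(20C_0)}$.
* In (c), $L_n\asymp\delta_n^{-1/a}$, so $b_n=O(L_n^{-a})$.

Proposition 10 applies in both cases. $\square$

## 8. Comparison with the statement of Seo and Otsu

These remarks refer to the October 2016 arXiv version of [SO], which has no condition like (A4).

**Some such condition is necessary.** Our geometrically mixing example satisfies their Assumptions M and D, yet $n^{1/3}\hat\theta_n$ is not tight. So the rate they derive from these two assumptions is false, and Theorem 2(b) is the correct replacement. The proof of their Lemma M needs $\sup_{0<u\le1}u^{-1}\int_0^u\beta^{-1}<\infty$. This holds only when $\beta(m)=0$ for some $m$.

Their Theorem 1 also assumes
$$\sup_n\int_0^1\beta^{-1}(u)\,Q_{n,s}(u)^2\,du<\infty\quad\text{for each }s,\tag{15}$$
where $Q_{n,s}$ is the upper quantile function of $\sqrt n\,|\phi_{n,s}-P\phi_{n,s}|$. This does not repair the statement. With the same construction and $\delta_n=(\log n/n)^{1/3}$, use the criterion
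$$f_{n,\theta}=y1\{\delta_n<x\le\theta\}-\tfrac14\min(\theta,\delta_n)^2+\theta(w-\tfrac12).$$
It has mean $-\theta^2/4$ and satisfies Assumption M. It also satisfies (15), because $\sqrt n(\phi_{n,s}-P\phi_{n,s})=n^{-1/6}s(w-\frac12)$ for large $n$. Absorbing the last two terms into $M^0$ changes only the constant in (14). So, with a larger $C_0$, the sequence $n^{1/3}\hat\theta_n$ is again not tight.

**For indicator criteria, Theorem 1 contains their theorem.** Suppose that, for some $s$, $p_n=P(\phi_{n,s}\ne0)\to0$ while $n\operatorname{Var}(\phi_{n,s})$ stays bounded away from zero. This is the usual situation, as for the maximum score estimator. Then the integral in (15) is at least
$$(1-o(1))\,\beta^{-1}(p_n)\,n\operatorname{Var}(\phi_{n,s}).$$
So (15) forces $\beta(m)=0$ for some $m$. In that case (A4) and hypothesis (a) of Theorem 1 hold automatically.
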